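\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbf D}
\newcommand{\Hor}{\mathcal H}
\newcommand{\K}{\mathsf K}
\newcommand{\dd}{\mathrm d}
\newcommand{\dg}{\,\dd\gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{From Lichnerowicz to logarithmic Sobolev inequalities for sub-Laplacians: a convex action approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On closed CR and quaternionic contact manifolds, of dimension at least $5$ and $11$ respectively, a known condition on curvature and torsion gives a sharp lower bound for the first eigenvalue of the sub-Laplacian. We prove that the same condition gives a logarithmic Sobolev inequality with the same constant. The torsion need not vanish. The result covers every entropy with a jointly convex action density, including the von Neumann entropy of matrix-valued densities of any size. In the scalar case it extends to a range of Sobolev inequalities, and the bound on the logarithmic Sobolev constant is attained only by the spheres.
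\end{abstract}

\noindent{\small\textbf{Key words.} Logarithmic Sobolev inequality, Sub-Laplacian, CR manifold, Quaternionic contact manifold, Action functional, Entropy production, Matrix-valued densities

\smallskip\noindent\textbf{AMS subject classifications.} 26D10, 32V20, 53C17, 58J35}

\section{Setting of the problem}\label{Sec:Intro}

Let $\gamma$ be the uniform probability measure on the unit sphere of $\mathbb C^{n+1}$, and let $\D u$ be the component of the gradient of $u$ along the complex tangent space. The sub-Laplacian $L=\dv\D$ generates the degenerate diffusion
\begin{equation}\label{eq:heat}
\partial_t\rho_t=L\rho_t\;.
\end{equation}
The mean $\bar\rho=\int\rho_t\dg$ is conserved. For a convex function $\psi$, the \emph{entropy} $\Psi(\rho)=\int\psi(\rho)\dg-\psi(\bar\rho)$ decreases at a rate given by the \emph{entropy production} $P(\rho)=\int\psi''(\rho)\,|\D\rho|^2\dg$. Its decay by a factor $e^{-2\lambda t}$ is therefore equivalent to
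\begin{equation}\label{eq:EEP}
2\lambda\,\Psi(\rho)\le P(\rho)\;.
\end{equation}
For $\psi(\rho)=\rho^2$, the best $\lambda$ is the spectral gap $2n$. For $\psi(\rho)=\rho\log\rho$, \eqref{eq:EEP} is the logarithmic Sobolev inequality, and the best $\lambda$ is again $2n$ by the work of Frank and Lieb \cite{FL}, which uses the conformal group of the sphere.

The first of these two facts has an explanation in terms of curvature. Greenleaf \cite{Gr} found a pointwise condition on the Ricci tensor and the torsion of a CR manifold which bounds the spectral gap from below, with equality on the sphere. Ivanov, Petkov and Vassilev \cite{IPV1} found its counterpart on quaternionic contact manifolds. These are versions of the Lichnerowicz theorem. In Riemannian geometry, Bakry and \'Emery \cite{BE} showed that the hypothesis of Lichnerowicz also gives the logarithmic Sobolev inequality, with no loss in the constant. This leads to the question studied here.

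\medskip
\emph{Do the Lichnerowicz conditions of CR and quaternionic contact geometry imply the logarithmic Sobolev inequality with the constant of the eigenvalue estimate? Is this still true for matrix-valued densities?}

\medskip
We answer both questions positively, except in dimension $3$ (CR) and $7$ (quaternionic contact), which we do not treat. The main idea is borrowed from Dolbeault, Nazaret and Savar\'e \cite{DNS}. They regard $P(\rho)$ as the value at $w=\D\rho$ of an action $\int\phi(\rho,w)\dg$ with a \emph{jointly convex} density $\phi$. For the Kolmogorov-Fokker-Planck equation, $\D\rho_t$ solves a closed linear system, and the dissipation of the action is the sum of a curvature term and of the Hessian of $\phi$. This argument needs no chain rule for $\psi$, so it is well suited to matrices.

It does not apply to \eqref{eq:heat} as it stands. The commutator of $\D$ and $L$ contains second derivatives involving the missing directions, and no pointwise estimate $|\D e^{tL}u|^2\le e^{-2\lambda t}e^{tL}|\D u|^2$ holds, for any $\lambda\in\R$ \cite{RS}. We make two changes. The commutation rule is replaced by a divergence identity from which the missing directions have been eliminated. The convexity of $\phi$ is then used only on pairs of directions spanning \emph{orthogonal complex or quaternionic lines}. This restriction gains a factor $n/(n-1)$, without which the estimate would not close.

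\medskip
We end this section with the earlier work. The eigenvalue estimates are due to \cite{Gr,LL,IPV1}; the corrected CR statement can be found in \cite{LW}, and the equality cases are settled in \cite{LW,IPV2}. The generalized curvature-dimension inequalities of Baudoin and Garofalo \cite{BG} give logarithmic Sobolev inequalities with an additional vertical gradient or with constants that are not sharp \cite{BB}. Their extension to contact manifolds with torsion \cite{BW} also involves derivatives of the torsion.

Sharp scalar inequalities are known on the model spheres \cite{FL,CLZ} and on CR manifolds with \emph{vanishing} torsion. The latter result is due to Ma, Ou and Wu \cite{MOW}, who proved a conjecture of Wang \cite{Wa} by means of Jerison-Lee identities. It includes dimension $3$ and all Sobolev exponents up to the critical one. The computations closest to ours are those of Chang and Wu \cite{CW} and of Ivanov and Petkov \cite{IP}, who obtained monotonicity formulas for the scalar Boltzmann entropy and its production under sign conditions on the curvature. In the scalar logarithmic case our integrations by parts are of the same nature as theirs. A similar splitting of the horizontal Hessian was used by Xu \cite{Xu} for Liouville theorems on the Heisenberg group. To our knowledge, the sharp logarithmic Sobolev inequality has not been established before in the presence of torsion, or on quaternionic contact manifolds other than the sphere.

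For matrix-valued densities, an inequality which is uniform in the size of the matrices is called \emph{complete}. Li, Junge and LaRacuente \cite{LJL} proved a complete Bakry-\'Emery theorem on Riemannian manifolds, using Lieb's convexity theorems \cite{Lieb}. For sub-Laplacians, positivity of the complete constant was proved by Gao and Gordina \cite{GG} on $SU(2)$, and then on compact manifolds in \cite{GJLL}. These arguments do not determine the constant. We find its value on the spheres.

\section{Formal point of view: definitions, strategy and main results}\label{Sec:Formal}

Throughout the paper, $n\ge2$ and $M$ is a closed connected manifold of one of two types:
\begin{itemize}
\item $m=1$: a strictly pseudoconvex pseudohermitian CR manifold of dimension $2n+1$;
\item $m=3$: a quaternionic contact manifold of dimension $4n+3$, with a fixed horizontal metric.
\end{itemize}
The horizontal distribution $\Hor$ has rank $d=(m+1)\,n$. We denote by $\gamma$ the normalized canonical volume, by $\D$ the horizontal gradient and by $L=\dv\D$ the sub-Laplacian. The first positive eigenvalue of $-L$ is $\lambda_1$, and $S_t=e^{tL}$. Given a local orthonormal frame $(e_a)$ of $\Hor$, we write $u_a=e_au$. Repeated indices $a$, $b$ are summed from $1$ to $d$.

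\medskip\noindent\textbf{The curvature condition.} In \eqref{eq:defK} we define a bilinear form $\K$ on $\Hor$, which is a linear combination of contractions of the curvature and of the torsion. Our only geometric assumption is that, for some $\lambda\in\R$,
\begin{equation}\label{eq:K}
\K(X,X)\ge\lambda\,|X|^2\quad\forall\;X\in\Hor\;.
\end{equation}
As we check in Section~\ref{subsec:K}, this is exactly the hypothesis under which \cite{Gr,LL,IPV1} prove that $\lambda_1\ge\lambda$. On the unit spheres, \eqref{eq:K} is an equality with $\lambda=\lambda_1=d$.

\medskip\noindent\textbf{Entropy and action.} Let $\Omega$ be an open convex subset of a finite dimensional real vector space $E$, and let $\psi:\Omega\to\R$ be smooth. We write $\psi_j$ for the $j$-th derivative of $\psi$ at $\rho$, which is a symmetric $j$-linear form on $E$. We call $\psi$ \emph{admissible} if the \emph{action density}
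\[
\phi(\rho,w):=\psi_2(\rho)[w,w]
\]
is convex on $\Omega\times E$. For $\rho\in C^\infty(M;\Omega)$ with mean $\bar\rho$, we set
\[
\Psi(\rho):=\int_M\psi(\rho)\dg-\psi(\bar\rho)\;,\qquad P(\rho):=\int_M\psi_2(\rho)[\rho_a,\rho_a]\dg\;.
\]
The semigroup $S_t$ acts on each component of $\rho$. Our central estimate is the following.

\begin{theorem}\label{Thm:Main}
Assume \eqref{eq:K} and let $\psi$ be admissible. If $\rho_0\in C^\infty(M;\Omega)$ and $\rho_t=S_t\rho_0$, then
\[
\frac{\dd}{\dd t}P(\rho_t)+2\lambda\,P(\rho_t)\le0\quad\forall\;t\ge0\;.
\]
If $\lambda>0$, then \eqref{eq:EEP} holds for all $\rho\in C^\infty(M;\Omega)$, and $\Psi(\rho_t)\le e^{-2\lambda t}\,\Psi(\rho_0)$.
\end{theorem}

\noindent\textbf{Matrix-valued densities.} The von Neumann entropy and the traces of powers between $1$ and $2$ are admissible, which gives complete logarithmic Sobolev and Beckner inequalities.

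\begin{corollary}\label{Cor:Matrix}
Assume \eqref{eq:K} with $\lambda>0$. For every $N\ge1$ and every smooth map $\rho$ from $M$ to the positive definite Hermitian $N\times N$ matrices,
\begin{equation}\label{eq:CLSI}
2\lambda\left(\int_M\tr(\rho\log\rho)\dg-\tr(\bar\rho\log\bar\rho)\right)\le\int_M\tr\big(\rho_a\,(\log\rho)_a\big)\dg\;,
\end{equation}
and, for every $p\in(1,2]$,
\[
2\lambda\left(\int_M\tr\rho^p\dg-\tr\bar\rho^{\,p}\right)\le p\int_M\tr\big(\rho_a\,(\rho^{p-1})_a\big)\dg\;.
\]
\end{corollary}

\noindent\textbf{Scalar densities and Sobolev inequalities.} When $E=\R$ there is room to improve the constant and to go beyond the logarithmic case. Let
\begin{equation}\label{eq:omega}
\omega:=1-\frac{4n-1}{d\,(n+2)}\in(0,1)\;,\qquad q^\#:=1+\frac1\omega>2\;.
\end{equation}
Explicitly, $q^\#=2+\frac{4n-1}{2n^2+1}$ if $m=1$, and $q^\#=2+\frac{4n-1}{(2n+1)^2}$ if $m=3$. For $q\in(1,q^\#]$ we define
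\begin{equation}\label{eq:Lambda}
\Lambda_q:=(1-\theta)\,\lambda_1+\theta\,\lambda\quad\mbox{with}\quad\theta:=(q-1)\,\omega\in(0,1]\;.
\end{equation}

\begin{theorem}\label{Thm:Scalar}
Assume \eqref{eq:K}. For every $u\in C^\infty(M)$, with norms taken with respect to $\gamma$,
\begin{align}
\frac{\Lambda_q}{q-2}\Big(\|u\|_q^2-\|u\|_2^2\Big)&\le\|\D u\|_2^2\qquad\forall\;q\in(1,q^\#]\;,\;q\neq2\;,\label{eq:Sob}\\
\frac{\Lambda_2}2\int_Mu^2\log\frac{u^2}{\|u\|_2^2}\dg&\le\|\D u\|_2^2\;.\label{eq:LSI}
\end{align}
Moreover $\Lambda_q\ge\lambda$.
\end{theorem}

The interpolation between $\lambda$ and $\lambda_1$ follows an idea of Rothaus \cite{Ro}, developed for Riemannian manifolds in \cite{DEL}. In Section~\ref{Sec:Optimal} we use it to show that the best constant in \eqref{eq:LSI} equals $\lambda>0$ only on the spheres.

\medskip\noindent\textbf{Strategy.} The trace-free symmetric horizontal Hessian of $\rho$ splits into a part $Z_2$ which is invariant under the complex structures and a complementary part $Z_1$. The divergence of either part contains a vertical derivative, but the divergence of $Z_1+\frac{n+2}{n-1}Z_2$ does not (Section~\ref{Sec:Hessian}). Two integrations by parts then express $\frac{\dd}{\dd t}P$ through $\K$ and a quadratic expression in $Z_1$, $Z_2$ and $\D\rho\otimes\D\rho$ (Section~\ref{Sec:Entropy}). This expression dominates a suitable average of the Hessian of $\phi$, which is computed in Section~\ref{Sec:Convexity}.

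\section{Definition and properties of the horizontal Hessian}\label{Sec:Hessian}

\subsection{The connection}

Let $\nabla$ be the Tanaka-Webster connection if $m=1$ (see \cite[\S\,2]{LW}) and the Biquard connection if $m=3$ (see \cite{Bi,IV}). We denote its torsion by $T$ and the metric of $\Hor$ by $\langle\cdot,\cdot\rangle$. There is a splitting $TM=\Hor\oplus\mathcal V$. Locally there are a frame $\xi_1,\dots,\xi_m$ of $\mathcal V$ and orthogonal complex structures $J_1,\dots,J_m$ on $\Hor$, satisfying the quaternion relations if $m=3$, with the following properties.
\begin{enumerate}
\item[(a)] The connection preserves $\Hor$, $\mathcal V$ and $\langle\cdot,\cdot\rangle$. For a skew-symmetric matrix $(\alpha_{st})$ of $1$-forms, $\nabla J_s=\sum_t\alpha_{st}\otimes J_t$ and $\nabla\xi_s=\sum_t\alpha_{st}\otimes\xi_t$.
\item[(b)] For $X$, $Y\in\Hor$, we have $T(X,Y)=2\sum_s\langle J_sX,Y\rangle\,\xi_s$ and $T(\xi_s,X)\in\Hor$.
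\end{enumerate}
If $m=1$ and $\eta$ is the contact form, we take $\langle X,Y\rangle=\dd\eta(X,J_1Y)$, and $\xi_1$ is half the Reeb field.

The measure $\gamma$ is the normalized volume for which $(e_a,\xi_s)$ is orthonormal, and it is parallel by (a). For $X\in\Hor$, the map $T(X,\cdot)$ exchanges $\Hor$ and $\mathcal V$, so it has no trace. Hence the divergence of a horizontal field with respect to $\gamma$ is $\dv X=\langle\nabla_{e_a}X,e_a\rangle$.

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,X',Y')=\langle R(X,Y)X',Y'\rangle$. On $\Hor$ we define
\begin{gather*}
\Ric(X,Y):=R(e_a,X,Y,e_a)\;,\qquad\mathsf R(X,Y):=-\frac12\sum_sR(e_a,J_se_a,J_sX,Y)\;,\\
\mathsf T(X,Y):=\sum_s\langle T(\xi_s,J_sX),Y\rangle\;,
\end{gather*}
and
\begin{equation}\label{eq:defK}
\K:=\frac n{(n-1)(d+2)}\Big[(d+2-m)\Ric+3\,\mathsf R+(d+2m-4)\,\mathsf T\Big]\;.
\end{equation}

\subsection{A divergence identity without vertical terms}

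For a symmetric bilinear form $Y$ on $\Hor$, let $\Upsilon Y:=\sum_sY(J_s\cdot,J_s\cdot)$. The operator $\Upsilon$ is globally defined and parallel. Moreover $(\mathrm{Id}+\Upsilon)/(m+1)$ is the average over the finite group $\{\pm\mathrm{Id},\pm J_s\}$, so it is an orthogonal projection. This gives a parallel orthogonal decomposition
\begin{equation}\label{eq:split}
Y=Y_1+Y_2+\frac{\tr Y}d\,\mathsf I\;,\qquad\Upsilon Y_1=-Y_1\;,\quad\Upsilon Y_2=m\,Y_2\;,\quad\tr Y_1=\tr Y_2=0\;,
\end{equation}
where $\mathsf I$ is the metric, and $\Upsilon\mathsf I=m\,\mathsf I$. We write $(\dv Y)(X)=(\nabla_{e_a}Y)(X,e_a)$.

For a smooth function $u$, let $\nabla^2u(X,Y)=(\nabla_X\dd u)(Y)$ and $\nabla^3u(X,\cdot,\cdot)=\nabla_X\nabla^2u$. The Ricci identities read
\begin{align}
\nabla^2u(X,Y)-\nabla^2u(Y,X)&=-\dd u\big(T(X,Y)\big)\;,\label{eq:Ricci2}\\
\nabla^3u(X,Y,X')-\nabla^3u(Y,X,X')&=-\dd u\big(R(X,Y)X'\big)-\nabla^2u\big(T(X,Y),X'\big)\;.\label{eq:Ricci3}
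\end{align}
By \eqref{eq:Ricci2} and (b), the symmetric part of $\nabla^2u$ on $\Hor$ is
\[
Z(X,Y)=\nabla^2u(X,Y)+\sum_t\langle J_tX,Y\rangle\,\dd u(\xi_t)\;,
\]
and $\tr Z=Lu$. The next identity is a pointwise form of the computations behind the eigenvalue estimates of \cite{Gr,IPV1}. For $m=1$, the divergence of $Z_2$ was computed by Graham and Lee \cite{GL}.

\begin{proposition}\label{Prop:Div}
For every $u\in C^\infty(M)$ and $X\in\Hor$,
\begin{equation}\label{eq:div}
\frac d{d+2}\,\dv\Big(Z_1+\frac{n+2}{n-1}\,Z_2\Big)(X)=X(Lu)+\K(X,\D u)\;.
\end{equation}
\end{proposition}

\begin{proof}
Set $V(X):=\sum_s\nabla^2u(J_sX,\xi_s)$. By \eqref{eq:Ricci2} and (b),
\begin{equation}\label{eq:V}
\sum_s\nabla^2u(\xi_s,J_sX)=V(X)-\mathsf T(X,\D u)\;.
\end{equation}
The tensor $\sum_tJ_t\otimes\xi_t$ is parallel by (a), so
\begin{equation}\label{eq:DZ}
(\nabla_{e_a}Z)(X,Y)=\nabla^3u(e_a,X,Y)+\sum_t\langle J_tX,Y\rangle\,\nabla^2u(e_a,\xi_t)\;.
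\end{equation}
Taking $Y=e_a$ gives $(\dv Z)(X)=\nabla^3u(e_a,X,e_a)+V(X)$. By \eqref{eq:Ricci3},
\[
\nabla^3u(e_a,X,e_a)=X(Lu)+\Ric(X,\D u)+2\sum_s\nabla^2u(\xi_s,J_sX)\;.
\]
With \eqref{eq:V} we obtain
\begin{equation}\label{eq:I}
(\dv Z)(X)=X(Lu)+(\Ric-2\,\mathsf T)(X,\D u)+3\,V(X)\;.
\end{equation}

We next compute $(\dv\Upsilon Z)(X)=\sum_s(\nabla_{e_a}Z)(J_se_a,J_sX)$ from \eqref{eq:DZ}. Replacing the frame $(e_a)$ by $(J_se_a)$ shows that $\nabla^3u(e_a,J_se_a,\cdot)=-\nabla^3u(J_se_a,e_a,\cdot)$. Since $T(e_a,J_se_a)=2d\,\xi_s$, \eqref{eq:Ricci3} yields
\[
\sum_s\nabla^3u(e_a,J_se_a,J_sX)=\mathsf R(X,\D u)-d\sum_s\nabla^2u(\xi_s,J_sX)\;.
\]
We also have $\sum_sJ_s^{-1}J_tJ_s=(2-m)J_t$, so that $\sum_s\langle J_tJ_se_a,J_sX\rangle=(m-2)\langle e_a,J_tX\rangle$. The last term of \eqref{eq:DZ} therefore contributes $(m-2)V(X)$, and
\begin{equation}\label{eq:II}
(\dv\Upsilon Z)(X)=(\mathsf R+d\,\mathsf T)(X,\D u)-(d+2-m)\,V(X)\;.
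\end{equation}

Multiply \eqref{eq:I} by $d+2-m$ and add three times \eqref{eq:II}. The term $V$ cancels, and the curvature terms give the bracket in \eqref{eq:defK}. By \eqref{eq:split},
\[
(d+2-m)\,Z+3\,\Upsilon Z=(m+1)\big[(n-1)Z_1+(n+2)Z_2\big]+\frac{n+2}n\,(Lu)\,\mathsf I\;.
\]
After moving the last term to the right hand side, the coefficient of $X(Lu)$ becomes
\[
d+2-m-\frac{n+2}n=\frac{(n-1)(d+2)}n\;.
\]
Division by this number gives \eqref{eq:div}.
\end{proof}

\subsection{The curvature condition in the two geometries}\label{subsec:K}

We now compare \eqref{eq:K} with the conditions found in the literature. The proofs of Theorems~\ref{Thm:Main} and~\ref{Thm:Scalar} do not depend on this comparison.

Let $m=1$. We use a unitary frame $(T_\alpha)$ and the notation of \cite{LW}, where $R_{\alpha\bar\beta}$ is the Webster Ricci tensor, $A_{\alpha\beta}$ is the torsion and the index $0$ refers to the Reeb field. The commutation rules of \cite[\S\,2]{LW} give
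\begin{align*}
(\dv Z_1)(T_\alpha)&=u_{\alpha,\beta\bar\beta}=\tfrac12(Lu)_\alpha+\tfrac{n+2}2\,i\,u_{0,\alpha}+R_{\alpha\bar\beta}u_\beta-iA_{\alpha\beta}u_{\bar\beta}\;,\\
(\dv Z_2)(T_\alpha)&=u_{\alpha,\bar\beta\beta}-\tfrac1n\,u_{\beta,\bar\beta\alpha}=\tfrac{n-1}n\Big(\tfrac12(Lu)_\alpha-\tfrac n2\,i\,u_{0,\alpha}+i\,nA_{\alpha\beta}u_{\bar\beta}\Big)\;.
\end{align*}
By \eqref{eq:div}, $\K(T_\alpha,\D u)=\frac n{n+1}\big(R_{\alpha\bar\beta}u_\beta+i(n+1)A_{\alpha\beta}u_{\bar\beta}\big)$. Thus \eqref{eq:K} is Greenleaf's condition
\[
R_{\alpha\bar\beta}f_\beta f_{\bar\alpha}+(n+1)\,\mathrm{Re}\big(iA_{\alpha\beta}f_{\bar\alpha}f_{\bar\beta}\big)\ge\kappa\,|f|^2\quad\forall\;f\in\mathbb C^n\;,\quad\mbox{with}\quad\lambda=\frac n{n+1}\,\kappa\;.
\]

Let $m=3$. Denote by $S$ the normalized scalar curvature and by $T^0$, $U$ the two symmetric torsion tensors. The standard formulas (see \cite{IPV1,IV}) are $\Upsilon T^0=-T^0$ and
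\begin{gather*}
\Ric=(2n+2)\,T^0+(4n+10)\,U+2(n+2)\,S\,\mathsf I\;,\\
R(e_a,J_se_a,X,J_sY)=-2(n+2)\big[T^0(X,Y)+T^0(J_sX,J_sY)\big]-4nS\,\langle X,Y\rangle\;,\\
\langle T(\xi_s,J_sX),Y\rangle=\tfrac14\big[T^0(X,Y)-T^0(J_sX,J_sY)\big]-U(X,Y)\;.
\end{gather*}
They give $\mathsf R=-2(n+2)T^0-6nS\,\mathsf I$ and $\mathsf T=T^0-3U$, whence
\[
\K=\frac n{n+2}\left[\Ric+\frac{2(4n+5)}{2n+1}\,T^0+\frac{6(2n^2+5n-1)}{(n-1)(2n+1)}\,U\right].
\]
The bracket is the tensor which is assumed to be bounded from below in \cite{IPV1,IPV2}.

\begin{remark}[Main examples]\label{Rem:Examples}
On the unit spheres of $\mathbb C^{n+1}$ and $\mathbb H^{n+1}$, with the round metric on $\Hor$, a linear function $u$ has $Z=-u\,\mathsf I$ and $Lu=-d\cdot u$. Then \eqref{eq:div} shows that $\K=d\,\mathsf I$. The same value is found on all Sasaki-Einstein ($m=1$) and $3$-Sasakian ($m=3$) manifolds. Condition \eqref{eq:K} with some $\lambda>0$ persists under smooth perturbations of these structures, which in general have torsion. On compact quotients of the complex and quaternionic Heisenberg groups, $\K=0$.
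\end{remark}

\section{Convexity of the action density}\label{Sec:Convexity}

\subsection{Admissible entropies}

Half the second derivative of $\phi$ at $(\rho,w)$ in the direction $(x,y)$ is the left hand side of
\begin{equation}\label{eq:convex}
\psi_2[y,y]+2\,\psi_3[y,x,w]+\tfrac12\,\psi_4[x,x,w,w]\ge0\quad\forall\;x,\,y,\,w\in E\;.
\end{equation}
So $\psi$ is admissible if and only if \eqref{eq:convex} holds on $\Omega$, and in that case $\psi_2\ge0$. When $E=\R$ and $\psi''>0$, this is the concavity of $1/\psi''$, which is the condition of \cite{DNS}. The matrix examples are due to Lieb \cite{Lieb} and to Chen and Tropp \cite{CT}; we recall the short proof.

\begin{lemma}\label{Lem:Matrix}
On positive definite Hermitian matrices, the functions $\tr(\rho\log\rho)$ and $\tr\rho^p$, $1<p\le2$, are admissible.
\end{lemma}

\begin{proof}
Let $p=1$ stand for the first function, and set $\mathcal M_tv:=t\rho v+(1-t)v\rho$ for complex matrices $v$. In an eigenbasis of $\rho$ one sees that, up to a positive factor,
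\[
\phi(\rho,w)=\int_0^1\langle w,\mathcal M_t^{p-2}w\rangle\,\dd t
\]
for the Hilbert-Schmidt product. The case $p=2$ is clear. For $1\le p<2$, the function $r^{p-2}$ is a positive mixture of the functions $(r+s)^{-1}$, $s\ge0$. Finally,
\[
\langle w,(\mathcal M_t+s)^{-1}w\rangle=\sup_v\big\{2\,\mathrm{Re}\langle v,w\rangle-\langle v,(\mathcal M_t+s)v\rangle\big\}
\]
is a supremum of affine functions of $(\rho,w)$.
\end{proof}

\subsection{Averaging over orthogonal lines}

Fix a point of $M$ and identify the fibre of $\Hor$ with $\R^d$. The splitting \eqref{eq:split} applies componentwise to forms with values in $E$. For a trace-free symmetric form $Y$ we set
\[
\widehat Y:=Y_1+\frac n{n-1}\,Y_2\;.
\]

\begin{lemma}[Averaged convexity]\label{Lem:Average}
Let $\psi$ be admissible and $\rho\in\Omega$. Let $w:\R^d\to E$ be linear, and let $Y:\R^d\times\R^d\to E$ be bilinear, symmetric and trace-free. Then
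\begin{equation}\label{eq:average}
\psi_2[Y_{ab},\widehat Y_{ab}]+2\,\psi_3[\widehat Y_{ab},w_a,w_b]+\tfrac12\,\psi_4[w_a,w_a,w_b,w_b]\ge0\;.
\end{equation}
\end{lemma}

\begin{proof}
Put $J_0=\mathrm{Id}$. Let $e$ be uniformly distributed on the unit sphere of $\R^d$. Given $e$, let $e'$ be uniformly distributed on the unit sphere of the orthogonal complement of $J_0e,\dots,J_me$. This complement has dimension $d-m-1>0$, because $n\ge2$. We have
\begin{gather}
\E[e'\otimes e'\mid e]=\frac1{d-m-1}\Big(\mathsf I-\sum_{s=0}^mJ_se\otimes J_se\Big)\;,\label{eq:cond}\\
\E[e^ie^j]=\frac{\delta_{ij}}d\;,\qquad\E[e^ie^je^ke^l]=\frac{\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{d(d+2)}\;.\label{eq:moments}
\end{gather}

Let first $Y$ and $Y'$ be real symmetric matrices with $\tr Y=0$. For $s\ge1$, the symmetric part of $YJ_s$ is $\frac12(YJ_s-J_sY)$, which has no trace. Hence \eqref{eq:moments} gives
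\[
d(d+2)\,\E\big[Y(e,J_se)\,Y'(e,J_se)\big]=\begin{cases}2\,\langle Y,Y'\rangle&\mbox{if }s=0\;,\\ \langle Y-J_s^{-1}YJ_s,Y'\rangle&\mbox{if }s\ge1\;.\end{cases}
\]
Since $\E\langle Ye,Y'e\rangle=\langle Y,Y'\rangle/d$, we deduce from \eqref{eq:cond} and \eqref{eq:split} that
\begin{equation}\label{eq:quad}
d(d+2)\,\E\big[Y(e,e')\,Y'(e,e')\big]=\frac{\langle(d-m)Y+\Upsilon Y,Y'\rangle}{d-m-1}=\langle\widehat Y,Y'\rangle\;.
\end{equation}

Next let $\Sigma$ be a real symmetric $4$-linear form, with double trace $\tau=\Sigma(e_a,e_a,e_b,e_b)$. For $s\ge1$ we have $\Sigma(e_a,J_se_a,\cdot,\cdot)=0$. By \eqref{eq:moments}, the quantity $d(d+2)\,\E\,\Sigma(e,e,J_se,J_se)$ is therefore equal to $\tau$ for $s\ge1$, and to $3\tau$ for $s=0$. Using \eqref{eq:cond} again,
\begin{equation}\label{eq:quart}
d(d+2)\,\E\,\Sigma(e,e,e',e')=\frac{(d+2)-3-m}{d-m-1}\,\tau=\tau\;.
\end{equation}

Now write \eqref{eq:convex} for the three vectors $w(e)$, $Y(e,e')$ and $w(e')$ in place of $x$, $y$ and $w$. Take the expectation and multiply by $d(d+2)$. After expanding $Y$ in a basis of $E$, the first two terms are computed by \eqref{eq:quad}. For the second one, note that $\psi_3[y,w(\cdot),w(\cdot)]$ is a symmetric form for each fixed $y$. The third term is computed by \eqref{eq:quart}. The result is \eqref{eq:average}.
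\end{proof}

\section{Entropy and entropy production along the heat flow}\label{Sec:Entropy}

The operator $L$ is subelliptic and $M$ is closed and connected. Hence $L$ has discrete spectrum, its kernel consists of the constants, and the seminorms $\|L^ju\|_2$, $j\ge0$, define the topology of $C^\infty(M)$. For $\rho_0\in C^\infty(M;\Omega)$, the solution $\rho_t=S_t\rho_0$ is thus smooth on $[0,\infty)\times M$ and converges to $\bar\rho$ in $C^\infty$ as $t\to\infty$. Since $S_t$ is Markovian, $\rho_t$ takes its values in the convex hull of $\rho_0(M)$, a compact subset of $\Omega$. This justifies all the computations below. In particular
\begin{equation}\label{eq:deBruijn}
\frac{\dd}{\dd t}\Psi(\rho_t)=-P(\rho_t)\;,\qquad\lim_{t\to\infty}\Psi(\rho_t)=0\;.
\end{equation}

In the rest of this section $\psi$ is any smooth function with $\psi_2\ge0$. Let $Z$ be the symmetric horizontal Hessian of $\rho=\rho_t$, with values in $E$. We set $c_1:=1$, $c_2:=\frac{n+2}{n-1}$ and, for $i=1$, $2$,
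\begin{align*}
A_i&:=\int_M\psi_2[(Z_i)_{ab},(Z_i)_{ab}]\dg\;,&B_i&:=\int_M\psi_3[(Z_i)_{ab},\rho_a,\rho_b]\dg\;,\\
C&:=\frac12\int_M\psi_4[\rho_a,\rho_a,\rho_b,\rho_b]\dg\;,&W&:=-\int_M\psi_2[\rho_a,(L\rho)_a]\dg\;.
\end{align*}

\begin{lemma}\label{Lem:IBP}
Under Assumption \eqref{eq:K},
\begin{align}
-\frac12\,\frac{\dd}{\dd t}P&=W+\frac d{d+2}\,(C+B_1+B_2)\;,\label{eq:dP}\\
W&\ge\lambda\,P+\frac d{d+2}\sum_{i=1}^2c_i\,(A_i+B_i)\;.\label{eq:W}
\end{align}
\end{lemma}

\begin{proof}
Let $B_0:=\int_M\psi_3[L\rho,\rho_a,\rho_a]\dg$. Differentiating $P$ gives $\frac{\dd}{\dd t}P=B_0-2W$. The horizontal vector field $\psi_3[\rho_b,\rho_a,\rho_a]\,e_b$ has divergence
\[
\psi_4[\rho_b,\rho_b,\rho_a,\rho_a]+\psi_3[L\rho,\rho_a,\rho_a]+2\,\psi_3[\nabla^2\rho(e_b,e_a),\rho_a,\rho_b]\;.
\]
Only the symmetric part $Z$ of $\nabla^2\rho$ contributes to the last term. Integrating and using \eqref{eq:split}, we get
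\[
0=2\,C+\Big(1+\frac2d\Big)B_0+2\,(B_1+B_2)\;,
\]
which proves \eqref{eq:dP}.

Now let $Y:=c_1Z_1+c_2Z_2$. We apply \eqref{eq:div} to each component of $\rho$ with $X=e_a$, pair the result with $-\psi_2[\rho_a,\cdot]$ and integrate by parts. This gives
\[
\frac d{d+2}\int_M\Big(\psi_2[\nabla^2\rho(e_b,e_a),Y_{ab}]+\psi_3[\rho_b,\rho_a,Y_{ab}]\Big)\dg=W-\int_M\K(e_a,e_b)\,\psi_2[\rho_a,\rho_b]\dg\;.
\]
Since $Y$ is symmetric and \eqref{eq:split} is orthogonal, the integral on the left equals $\sum_ic_i(A_i+B_i)$. The matrix with entries $\psi_2[\rho_a,\rho_b]$ is symmetric and positive semidefinite, so the last integral is at least $\lambda P$ by \eqref{eq:K}.
\end{proof}

\section{Action decay and consequences}\label{Sec:Decay}

\subsection{Admissible entropies}

We first prove the main estimate with a remainder term.

\begin{theorem}\label{Thm:Decay}
Assume \eqref{eq:K} and let $\psi$ be admissible. Along the heat flow,
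\[
-\frac12\,\frac{\dd}{\dd t}P\ge\lambda\,P+\frac d{d+2}\,\frac{4n-1}{4n(n-1)}\,A_2\;.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{Lem:IBP},
\begin{equation}\label{eq:sum}
-\frac12\,\frac{\dd}{\dd t}P\ge\lambda\,P+\frac d{d+2}\left[A_1+2B_1+\frac{n+2}{n-1}\,A_2+\frac{2n+1}{n-1}\,B_2+C\right].
\end{equation}
At each point, apply Lemma~\ref{Lem:Average} with $w_a=\rho_a$ and
\[
Y=Z_1+\frac{2n+1}{2n}\,Z_2\;,\qquad\widehat Y=Z_1+\frac{2n+1}{2(n-1)}\,Z_2\;.
\]
After integration we find
\[
A_1+2B_1+\frac{(2n+1)^2}{4n(n-1)}\,A_2+\frac{2n+1}{n-1}\,B_2+C\ge0\;.
\]
We subtract this from the bracket in \eqref{eq:sum} and use $4n(n+2)-(2n+1)^2=4n-1$.
\end{proof}

\begin{remark}
Summing \eqref{eq:convex} over all pairs of basis vectors, as is done for the action in \cite{DNS}, gives \eqref{eq:average} with $Y$ in place of $\widehat Y$. The proof above would then require $(2n+1)^2\le4(n-1)(n+2)$, which fails for every $n$.
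\end{remark}

\begin{proof}[Proof of Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Matrix}]
The differential inequality follows from Theorem~\ref{Thm:Decay}, since $A_2\ge0$. If $\lambda>0$, then \eqref{eq:deBruijn} gives
\begin{equation}\label{eq:integrate}
\Psi(\rho_0)=\int_0^\infty P(\rho_t)\,\dd t\le P(\rho_0)\int_0^\infty e^{-2\lambda t}\,\dd t=\frac{P(\rho_0)}{2\lambda}\;.
\end{equation}
Applied to $\rho_t$, this inequality yields the decay of $\Psi$. For the corollary we use Lemma~\ref{Lem:Matrix}, together with the fact that $\psi_2[\rho_a,\rho_a]=\tr\big(\rho_a\,(\varphi'(\rho))_a\big)$ when $\psi=\tr\varphi$.
\end{proof}

\subsection{Scalar entropies}

Let $\Omega=(0,\infty)$ and $g:=\psi''>0$. The hypothesis below is the refined convexity condition of \cite{DNS}, except that values $\alpha>1$ are now allowed.

\begin{theorem}\label{Thm:DecayScalar}
Assume \eqref{eq:K}. Let $q\in(1,q^\#]$ and $\alpha:=2-2/q$, and suppose that
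\begin{equation}\label{eq:refined}
g\,g''\ge\Big(1+\frac1\alpha\Big)\,(g')^2\;.
\end{equation}
Then $\frac{\dd}{\dd t}P(\rho_t)+2\Lambda_q\,P(\rho_t)\le0$ along the heat flow.
\end{theorem}

\begin{proof}
Let $G:=\int_M\frac{(g')^2}g\,|\D\rho|^4\dg$, where $g$ and $g'$ are evaluated at $\rho$. With $\omega$ and $\theta$ as in \eqref{eq:omega} and \eqref{eq:Lambda}, Condition \eqref{eq:refined} gives
\begin{equation}\label{eq:CG}
C\ge\frac12\Big(1+\frac1\alpha\Big)G=\frac14\Big(3+\frac1{q-1}\Big)G=\frac14\Big(3+\frac\omega\theta\Big)G\;.
\end{equation}

Choose $f$ with $f'=\sqrt g$ and let $v=f(\rho)$. Then $\|\D v\|_2^2=P$ and $Lv=\sqrt g\,L\rho+\frac{g'}{2\sqrt g}|\D\rho|^2$. An integration by parts shows that $W=\int_M\big(g\,(L\rho)^2+g'\,|\D\rho|^2L\rho\big)\dg$. By the spectral theorem,
\begin{equation}\label{eq:gap}
W+\frac14\,G=\|Lv\|_2^2\ge\lambda_1\,P\;.
\end{equation}

For $X\in\Hor$, the $\Upsilon$-eigencomponent of $X\otimes X$ with eigenvalue $m$ is $\frac1{m+1}\sum_{s=0}^mJ_sX\otimes J_sX$, whose squared norm is $\frac nd|X|^4$. Hence
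\[
|(X\otimes X)_i|^2=t_i\,|X|^4\quad\mbox{with}\quad t_1=\frac{d-n}d\;,\quad t_2=\frac{n-1}d\;.
\]
The Cauchy-Schwarz inequality gives $B_i^2\le t_iA_iG$, and so
\[
\theta c_iA_i+(\theta c_i+1)\,B_i\ge-\frac{(\theta c_i+1)^2}{4\,\theta c_i}\,t_i\,G\;.
\]
A direct computation shows that
\[
\sum_ic_it_i=\frac{d+2}d\;,\qquad\sum_it_i=\frac{d-1}d\;,\qquad\sum_i\frac{t_i}{c_i}=\omega\;.
\]
In \eqref{eq:dP}, we bound $\theta W$ from below by \eqref{eq:W} and $(1-\theta)W$ by \eqref{eq:gap}. We obtain
\begin{align*}
\frac{d+2}d\Big(-\frac12\,\frac{\dd}{\dd t}P-\Lambda_qP\Big)&\ge C-\frac{(1-\theta)(d+2)}{4d}\,G+\sum_i\big[\theta c_iA_i+(\theta c_i+1)B_i\big]\\
&\ge C-\frac14\Big(\frac{d+2}d+2\,\frac{d-1}d+\frac\omega\theta\Big)G=C-\frac14\Big(3+\frac\omega\theta\Big)G\;.
\end{align*}
The last expression is nonnegative by \eqref{eq:CG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Scalar}]
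Theorem~\ref{Thm:Main}, applied to $\psi(\rho)=\rho^2$ on $\R$ and to an eigenfunction, shows that $\lambda_1\ge\lambda$. Hence $\Lambda_q\ge\lambda$.

If $\Lambda_q\le0$, the inequalities follow from Jensen's inequality. Otherwise take $g(\rho)=\rho^{-\alpha}$, for which \eqref{eq:refined} is an equality. As in \eqref{eq:integrate}, Theorem~\ref{Thm:DecayScalar} gives $2\Lambda_q\Psi\le P$. For $\rho=u^q$ with $u>0$ we have $P=q^2\,\|\D u\|_2^2$, and
\[
\Psi=\frac{q^2}{2(q-2)}\Big(\|u\|_q^2-\|u\|_2^2\Big)\quad\mbox{if }q\neq2\;,\qquad\Psi=\int_Mu^2\log\frac{u^2}{\|u\|_2^2}\dg\quad\mbox{if }q=2\;.
\]
This proves \eqref{eq:Sob} and \eqref{eq:LSI} for positive $u$. For general $u$, apply the result to $\sqrt{u^2+\varepsilon}$ and let $\varepsilon\to0$.
\end{proof}

By the theorem of Gross \cite{Gross}, \eqref{eq:LSI} implies hypercontractivity. If $\Lambda_2>0$ and $1<p<r<\infty$, then $\|S_tu\|_r\le\|u\|_p$ as soon as $e^{2\Lambda_2t}\ge(r-1)/(p-1)$.

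\section{Optimal constants and characterization of the spheres}\label{Sec:Optimal}

Let $\mu_q$ be the largest constant which can replace $\Lambda_q$ in \eqref{eq:Sob}, or in \eqref{eq:LSI} if $q=2$. Let $\mu_{\rm c}$ be the largest constant which can replace $\lambda$ in \eqref{eq:CLSI} for all $N$ simultaneously.

We use the Obata theorems of Li and Wang \cite{LW} for $m=1$, and of Ivanov, Petkov and Vassilev \cite{IPV2} for $m=3$. By Section~\ref{subsec:K}, they can be stated as follows: \emph{if $n\ge2$, \eqref{eq:K} holds with $\lambda>0$ and $\lambda_1=\lambda$, then $M$ is equivalent to the standard sphere, up to a constant rescaling of its structure.}

\begin{theorem}\label{Thm:Optimal}
Let $\lambda$ be the largest constant for which \eqref{eq:K} holds, and assume that $\lambda\ge0$.
\begin{enumerate}
\item We have $\lambda\le\mu_{\rm c}\le\mu_2$, and $\Lambda_q\le\mu_q\le\lambda_1$ for all $q\in(1,q^\#]$. In particular
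\[
\lambda+\frac{4n-1}{d\,(n+2)}\,(\lambda_1-\lambda)\le\mu_2\le\lambda_1\;.
\]
\item On the unit spheres all these constants are equal to $d$. Thus $\mu_{\rm c}=2n$ on $\mathbb S^{2n+1}$ and $\mu_{\rm c}=4n$ on $\mathbb S^{4n+3}$, for every $n\ge2$.
\item If $\lambda>0$ and $q\in(1,q^\#)$, then $\mu_q=\lambda$ if and only if $M$ is a standard sphere up to a constant rescaling. This applies in particular to the logarithmic Sobolev constant $\mu_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds are Corollary~\ref{Cor:Matrix} and Theorem~\ref{Thm:Scalar}. The choice $N=1$, $\rho=u^2$ shows that $\mu_{\rm c}\le\mu_2$. Take $u=1+\varepsilon v$ in \eqref{eq:Sob} or \eqref{eq:LSI}, where $v$ is a first eigenfunction. An expansion to second order in $\varepsilon$ gives $\mu_q\le\lambda_1$.

On the unit spheres, $\lambda=d$ and $d$ is an eigenvalue by Remark~\ref{Rem:Examples}. Hence $\lambda_1=\lambda$, and all the bounds coincide. This proves the second statement and, by scaling, one implication of the third.

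Conversely, if $q<q^\#$ then $\theta<1$, and $\mu_q-\lambda\ge(1-\theta)(\lambda_1-\lambda)\ge0$. So $\mu_q=\lambda$ forces $\lambda_1=\lambda$, and the Obata theorems apply.
\end{proof}

\begin{remark}
Two questions are left open. The case $n=1$, which includes the sub-Laplacian on $SU(2)$ studied in \cite{GG}, is out of reach because $Z_2$ then vanishes identically. Also, $q^\#$ is smaller than the critical Sobolev exponent, which is $2+\frac2n$ if $m=1$ and $2+\frac1{n+1}$ if $m=3$, by a quantity of order $n^{-2}$. The remaining exponents are covered by \cite{Wa,MOW} on CR manifolds without torsion. We do not know whether \eqref{eq:K} alone is enough for them.
\end{remark}

\end{document}
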